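# Coordinate Descent with Learned Sampling: Algorithms and Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the minimization of a smooth convex function plus a block-separable convex regularizer using partial derivatives. Let $r_i$ be the distance from the starting point to a solution in block $i$, scaled by the square root of the block Lipschitz constant. The best sampling for accelerated coordinate descent depends on the unknown vector $r\in\mathbb R^n$. We determine how much of its benefit can be recovered by learning the sampling.

For smooth problems and a budget of $T\ge n\operatorname{polylog}n$ queries, the optimal error is, up to logarithms,

- $n^2\|r\|_2^2/T^2$ if the sampling is fixed in advance,
- $n\|r\|_1^2/T^2$ if it is learned,
- $\|r\|_{2/3}^2/T^2$ if $r$ is revealed.

Learning can therefore save a factor $\sqrt n$ in complexity, but it cannot match the best sampling in hindsight. Our main method, BETA, handles separable regularizers, starts from an arbitrary serial sampling, and needs neither function values nor information about the solution. Started from the uniform sampling, it has error $\tilde O(\|r\|_1^2(n/T^2+n^3/T^3))$. Both terms are optimal among methods that move a block only after seeing a nonzero derivative in it.

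## 1 Introduction

In large optimization problems the variables are rarely equally important. A sparse regression model uses few of its features, and a support vector machine uses few of its examples. Coordinate descent can exploit this, because it decides at every iteration which variables to work on. The difficulty is that the important variables are determined by the solution, which is unknown. This paper asks how well that decision can be made.

### 1.1 Randomized coordinate descent

Nesterov [17] gave complexity bounds for randomized coordinate descent and an accelerated variant. Proximal, parallel and efficiently implementable versions followed [23, 10, 8]. Qu and Richtárik [22] unified these in the method ALPHA, which accepts an arbitrary sampling.

Let $L_i$ be the block Lipschitz constants, let $x_*$ be a solution, and put
$$r_i=\sqrt{L_i}\,\|x_0^i-x_*^i\|.$$
If block $i$ is drawn with probability $p_i$, then on smooth problems $T$ iterations of ALPHA have expected error at most
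$$\frac{2}{(T+1)^2}\sum_{i=1}^n\frac{r_i^2}{p_i^2}.\tag{1}$$
The sum equals $n^2\|r\|_2^2$ for the uniform sampling. It is observed in [22] that the best choice is $p_i\propto r_i^{2/3}$, and that this choice requires knowledge of $x_*$. The sum then equals $\|r\|_{2/3}^2=(\sum_i r_i^{2/3})^3$. The now standard choice $p_i\propto\sqrt{L_i}$ [1, 19] is computable, but it ignores the distances.

Many authors have proposed changing the probabilities during the run [5, 21, 26, 16, 24]. Their guarantees typically concern non-accelerated methods, and either use full gradient information or depend on the trajectory. Greedy rules [20, 12] inspect all partial derivatives. We know of no earlier bound that charges for every partial derivative and improves on (1) by learning where the solution lies.

Dependence on an $\ell_1$ distance is known for other oracles. Accelerated search along dense random directions needs $\tilde O(\sqrt{NL/\epsilon}\,\|x_0-x_*\|_1)$ directional derivatives in dimension $N$, where $L$ is the global Lipschitz constant [7]. Full-gradient methods in mismatched geometries are studied in [13, 11], and a cubic rate appears in [11]. Theorem 3(b) below shows that full-gradient methods cannot achieve our bounds for general blocks.

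### 1.2 Problem formulation

We study
$$\text{minimize}\quad F(x)=f(x)+\psi(x),\qquad x=(x^1,\dots,x^n)\in\mathbb R^{N_1}\times\dots\times\mathbb R^{N_n}=\mathbb R^N.\tag{2}$$
Here $n\ge2$, and $\psi(x)=\sum_i\psi^i(x^i)$ with each $\psi^i$ proper, closed and convex. The function $f$ is convex and differentiable, and
$$f(x+U_ih)\le f(x)+\langle\nabla_if(x),h\rangle+\tfrac{L_i}2\|h\|^2,\tag{3}$$
where $U_i$ embeds block $i$ into $\mathbb R^N$. We assume that a minimizer $x_*$ exists and write $F_*=F(x_*)$.

A method is given $x_0\in\operatorname{dom}\psi$, the constants $L_i>0$ and the proximal maps of the $\psi^i$. A *query* is a pair $(x,i)$, and its answer is $\nabla_if(x)$ and $f(x)$. Complexity is the number of queries. The notation $\tilde O$ hides logarithms of $n$ and of the budget.

### 1.3 Contributions

**New algorithm.** BETA (Block Exponential Tilting with Acceleration) starts from an arbitrary vector $q$ of positive probabilities. It tilts $q$ towards blocks whose accumulated gradient is large.

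**Improved complexity.** Up to logarithms, BETA always satisfies (1) with $p=q$. After $n$ passes over the blocks, it replaces
$$\sum_i\frac{r_i^2}{q_i^2}\qquad\text{by}\qquad\Big(\sum_i\frac{r_i}{\sqrt{q_i}}\Big)^2,$$
which is never larger (Theorem 1). During the first $n$ passes, the corresponding bound decays like $T^{-3}$.

**Optimal rates.** For $\psi=0$, every vector $r$, and $T\ge n\operatorname{polylog}n$, we determine the minimax error up to logarithms. In the first two rows below, the method knows the distances only up to their order.

| Sampling | Minimax error | Upper bound | Lower bound |
|---|---|---|---|
| fixed in advance | $n^2\lVert r\rVert_2^2/T^2$ | [22] | Theorem 3(b) |
| learned | $n\lVert r\rVert_1^2/T^2$ | Theorems 1 and 2 | Theorem 3(a) |
| $r$ revealed | $\lVert r\rVert_{2/3}^2/T^2$ | [22] | Theorem 3(c) |

The middle row is our main result. BETA attains it after $n$ passes. For smaller budgets it is attained by a second method, which uses function values to test many blocks at once. Theorem 4 shows that ordinary coordinate methods cannot avoid the cubic term.

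**Techniques.** The outer loop of BETA is an accelerated hybrid proximal extragradient scheme [15] with the momentum damping of [3]. Its mirror map is related to the hyperbolic entropy [9]. Local norms and iterate-dependent sampling have been used for matrix games and $\ell_\infty$ regression [4, 25]. Our contribution is to derive the sampling from the local curvature of the mirror map, and to show that this curvature can change abruptly only a limited number of times.

The lower bounds use chain functions [18], random hidden directions [27], and a norm term that neutralizes large queries [6]. The new ingredient is a family of decoy chains.

### 1.4 Outline of the paper

Section 2 describes BETA and Section 3 analyzes it. Section 4 gives special cases. Section 5 removes the cubic term using function values. Section 6 proves the lower bounds, and Section 7 concludes.

## 2 The Algorithm

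### 2.1 Preliminaries

**Normalization.** We use the variables $\sqrt{L_i}(x^i-x_0^i)$ throughout. Thus $x_0=0$, $L_i=1$ and $r_i=\|x_*^i\|$.

**Norms.** For $\omega\in\mathbb R^n_{++}$, let $\|x\|_\omega^2=\sum_i\omega_i\|x^i\|^2$, and let $\omega\cdot x$ have blocks $\omega_ix^i$. Powers of vectors are taken elementwise.

Put $\Omega=\sum_i\omega_i$. The point $x+h$ is the average of the points $x+(\Omega/\omega_i)U_ih^i$ with weights $\omega_i/\Omega$. Convexity and (3) therefore give
$$f(x+h)\le f(x)+\langle\nabla f(x),h\rangle+\tfrac\Omega2\|h\|_{\omega^{-1}}^2.\tag{4}$$
Since $f$ is convex, this implies $\|\nabla f(x+h)-\nabla f(x)\|_\omega\le\Omega\|h\|_{\omega^{-1}}$.

**ALPHA.** We use the following result of [22, Section 6.1], specialized to a serial sampling $p$. Let $\Phi=f+\chi$, with $\chi$ separable, closed and convex, and let $\xi_*$ minimize $\Phi$. Choose $\theta_0\in(0,\min_ip_i]$. Started at $\xi\in\operatorname{dom}\chi$, accelerated ALPHA uses $k$ queries to produce $\xi'$ with
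$$\mathbb E\,\Phi(\xi')-\Phi(\xi_*)\le\frac{4\big[\Phi(\xi)-\Phi(\xi_*)+\frac{\theta_0^2}2\|\xi-\xi_*\|^2_{p^{-2}}\big]}{((k-1)\theta_0+2)^2}.\tag{5}$$

### 2.2 BETA

The parameters are a positive probability vector $q$ and an integer $K\ge1$. Set $c_i=1+nq_i$, so that $c_i\ge1$ and $\sum_ic_i=2n$. Set $\sigma=\min\{K,n\}$. For $u\in\mathbb R^N$ define
$$W(u)=\sum_i\frac{c_i}{2n}\cosh\big(\sqrt{c_i}\|u^i\|\big),\qquad\Psi(u)=\tfrac12\|u\|_{c^2}^2+W(u),$$
$$\omega_i(u)=c_i^2\Big(1+\frac1{2n}\cosh\big(\sqrt{c_i}\|u^i\|\big)\Big).$$
Note that $W(u)\ge W(0)=1$. The vector $u$ accumulates subgradients, and block $i$ is sampled with probability proportional to $\sqrt{\omega_i(u)}$.

All queries are made by a subroutine $\mathrm{INNER}(y,\omega)$, which returns a pair $(\tilde x,g)$ with
$$g\in\partial F(\tilde x),\qquad\langle g,y-\tilde x\rangle\ge\tfrac12\|g\|_\omega^2.\tag{6}$$

> **Algorithm 1: one run of BETA at scale $\eta>0$**
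>
> Set $x_0=u_0=0$ and $A_0=D_0=0$. For $k\ge0$:
>
> 1. Let $a_k>0$ solve $4\eta a_k^2=A_k+a_k$.
> 2. Set $z_k=\eta\nabla\Psi(u_k)$ and $y_k=(A_kx_k+a_kz_k)/(A_k+a_k)$.
> 3. Compute $(\tilde x_k,g_k)=\mathrm{INNER}(y_k,\omega(u_k))$.
> 4. Set $\gamma_k=1/\max\{1,\ a_k\max_i\sqrt{c_i}\|g_k^i\|\}$.
> 5. Set $u_{k+1}=u_k-\gamma_ka_kg_k$ and $A_{k+1}=A_k+\gamma_ka_k$.
> 6. Set $x_{k+1}=\big((1-\gamma_k)A_kx_k+\gamma_k(A_k+a_k)\tilde x_k\big)/A_{k+1}$.
> 7. Set $D_{k+1}=D_k+\mathbf 1[\gamma_k<1]$.
> 8. If $W(u_{k+1})+D_{k+1}>1+\sigma$, abort. Otherwise, if $k+1-D_{k+1}=K$, return $x_{k+1}$.

A step is *full* if $\gamma_k=1$ and *damped* otherwise. Damping ensures that no weight changes by more than a factor $e$ in one step. A run has at most $K+\sigma\le2K$ steps.

An abort indicates that $\eta$ was too small, which suggests a doubling search.

> **Algorithm 2: BETA**
>
> 1. Compute $(\tilde x,g)=\mathrm{INNER}(0,c^2)$. If $g=0$, return $\tilde x$.
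> 2. For $j=0,\dots,J=\lceil3\log_2K\rceil$, run Algorithm 1 at scale $\eta_j=2^j\|g\|_{c^2}/(4\sigma)$. Return the output of the first run that does not abort.
> 3. If all runs abort, return $\tilde x$.

### 2.3 The inner solver

Given $y$ and weights $\omega_i\ge1$, put $S=\sum_i\sqrt{\omega_i}$, $\Omega=\sum_i\omega_i$, and
$$\chi(x)=\psi(x)+\tfrac12\|x-y\|_{\omega^{-1}}^2,$$
$$\mathcal T(\xi)=\arg\min_x\Big\{\langle\nabla f(\xi),x\rangle+\tfrac\Omega2\|x-\xi\|^2_{\omega^{-1}}+\chi(x)\Big\}.$$

> **Algorithm 3: $\mathrm{INNER}(y,\omega)$**
>
> Set $\xi=\mathcal T(y)$. Repeat until the inequality in (6) holds:
>
> 1. Replace $\xi$ by the result of $\lceil2S\rceil+1$ iterations of accelerated ALPHA on $f+\chi$, started at $\xi$, with $p_i=\sqrt{\omega_i}/S$ and $\theta_0=1/S$.
> 2. Set $\tilde x=\mathcal T(\xi)$ and $v=\nabla f(\tilde x)-\nabla f(\xi)+\Omega\,\omega^{-1}\cdot(\xi-\tilde x)$.
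> 3. Set $g=v-\omega^{-1}\cdot(\tilde x-y)$.

BETA stores $O(1)$ vectors. Outside ALPHA, it performs $O(1)$ full-dimensional operations per $n$ queries.

## 3 Complexity analysis

**Theorem 1 (BETA).** *Let $q$ be an arbitrary positive probability vector, let $K\ge1$, and put $\lambda=1+\ln(8n^2)$. In expectation, BETA makes $O(nK\log(2n)\log(2K))$ queries and block proximal evaluations. With probability one, its output satisfies*
$$F(\hat x)-F_*\le\frac{24}{(nK)^2}\min_{I\subseteq[n]}\bigg\{4\lambda^2\max\Big\{1,\frac nK\Big\}\Big(\sum_{i\in I}\frac{r_i}{\sqrt{q_i}}\Big)^2+\sum_{i\notin I}\frac{r_i^2}{q_i^2}\bigg\}.\tag{7}$$

### 3.1 Two lemmas

**Lemma 1.** *Algorithm 3 terminates almost surely and returns a pair satisfying (6). Its expected number of queries and block proximal evaluations is $O(S\log(2S))$.*

*Proof.* Write $|\cdot|=\|\cdot\|_{\omega^{-1}}$. The function $\Phi=f+\chi$ is 1-strongly convex in this norm. Let $\xi_*$ be its minimizer, and put $\delta(\xi)=\Phi(\xi)-\Phi(\xi_*)$ and $d=|y-\xi_*|$.

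By (4), the usual proximal gradient inequality holds for all $x$ and $\xi$:
$$\Phi(\mathcal T\xi)\le\Phi(x)+\tfrac\Omega2|x-\xi|^2-\tfrac\Omega2|x-\mathcal T\xi|^2.\tag{8}$$
In particular, $\delta(\mathcal Ty)\le\Omega d^2/2$.

Since $\theta_0^2p_i^{-2}=\omega_i^{-1}$, the bracket in (5) is at most $2\delta(\xi)$. The denominator is at least 16. Hence every round halves the expectation of $\delta(\xi)$. If the stopping test is ignored, then after $j$ rounds $\mathbb E\,\delta(\xi)\le2^{-j}\Omega d^2/2$.

The optimality condition for $\mathcal T(\xi)$ gives $v\in\partial\Phi(\tilde x)$, and so $g\in\partial F(\tilde x)$. Expanding $\|v\|_\omega^2$ shows that the inequality in (6) is equivalent to $\|v\|_\omega\le|\tilde x-y|$. By (8) with $x=\xi$,
$$\|v\|_\omega^2\le4\Omega^2|\xi-\tilde x|^2\le8\Omega\,\delta(\xi).$$

Suppose that $\delta(\xi)\le d^2/(32\Omega)$. Strong convexity then gives $|\tilde x-\xi_*|\le\|v\|_\omega\le d/2$. Thus $|\tilde x-y|\ge d/2$, and the test succeeds.

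By Markov's inequality, more than $j$ rounds are needed with probability at most $16\Omega^22^{-j}$. (If $d=0$, one round suffices.) Finally, $\Omega\le S^2$, and a round costs $O(S+n)=O(S)$. ∎

**Lemma 2.** *Let $\kappa(v)=\cosh\|v\|$. If $\|h\|\le1$, then*
$$\kappa(v+h)\le\kappa(v)+\langle\nabla\kappa(v),h\rangle+\kappa(v)\|h\|^2.$$
*Consequently, if $\sqrt{c_i}\|h^i\|\le1$ for all $i$, then*
$$\Psi(u+h)\le\Psi(u)+\langle\nabla\Psi(u),h\rangle+\|h\|^2_{\omega(u)}.$$

*Proof.* The eigenvalues of $\nabla^2\kappa(v)$ are $\cosh\|v\|$ and $\sinh\|v\|/\|v\|$, both at most $\kappa(v)$. Also $\kappa(v+th)\le e^t\kappa(v)$ for $t\in[0,1]$. Taylor's formula gives the first claim, because $\int_0^1(1-t)e^t\,dt=e-2<1$. For the second claim, apply the first to $\sqrt{c_i}u^i$ and $\sqrt{c_i}h^i$, and sum over the blocks. ∎

### 3.2 Recursion

The next lemma shows that every damped step uses up a fixed amount of a potential.

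**Lemma 3.** *Let $P_k=A_k(F(x_k)-F_*)+\eta\Psi(u_k)-\langle u_k,x_*\rangle$. Every iterate of Algorithm 1 satisfies $P_k+\eta D_k\le\eta$.*

*Proof.* We drop the index $k$ and write $\omega=\omega(u)$. Apply the subgradient inequality at $\tilde x$ to the points $x$ and $x_*$, with weights $A$ and $a$. Using $Ax=(A+a)y-az$ and then (6), we obtain
$$\begin{aligned}(A+a)F(\tilde x)&\le AF(x)+aF_*-(A+a)\langle g,y-\tilde x\rangle+a\langle g,z-x_*\rangle\\&\le AF(x)+aF_*-2\eta a^2\|g\|_\omega^2+a\langle g,z-x_*\rangle.\end{aligned}$$
By Step 6 and convexity,
$$A_{k+1}(F(x_{k+1})-F_*)\le A(F(x)-F_*)-2\gamma\eta a^2\|g\|_\omega^2+\gamma a\langle g,z-x_*\rangle.$$

Step 4 allows us to apply Lemma 2 with $h=-\gamma ag$. This gives
$$\eta\Psi(u_{k+1})-\langle u_{k+1},x_*\rangle\le\eta\Psi(u)-\langle u,x_*\rangle-\gamma a\langle g,z-x_*\rangle+\gamma^2\eta a^2\|g\|_\omega^2.$$
Adding the last two inequalities yields $P_{k+1}\le P_k-\gamma\eta a^2\|g\|_\omega^2$.

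In a damped step we have $a^2\|g\|_\omega^2\ge\gamma^{-2}$, since $\omega_i\ge c_i$. The decrease is then at least $\eta/\gamma\ge\eta$. Since $P_0=\eta$, the claim follows. ∎

### 3.3 Proof of Theorem 1

**Cost.** Whenever a step begins, $W(u)\le1+\sigma\le2n$. By Cauchy–Schwarz,
$$\Big(\sum_i\sqrt{\omega_i(u)}\Big)^2\le\sum_ic_i\sum_i\frac{\omega_i(u)}{c_i}=2n\,(2n+W(u))\le8n^2.$$
The initial call has $S=2n$. By Lemma 1, every call of INNER has conditional expected cost $O(n\log(2n))$. There are at most $1+2K(J+1)$ calls.

**One run.** Fix $I\subseteq[n]$ and define
$$\alpha=\sum_{i\in I}\frac{r_i}{\sqrt{c_i}},\qquad\beta^2=\sum_{i\notin I}\frac{r_i^2}{c_i^2},\qquad\mathcal R^2=\frac{4\lambda^2\alpha^2}\sigma+\beta^2,\qquad\eta_*=\frac{\mathcal R}{\sqrt\sigma}.$$
Then
$$\lambda\alpha\le\sigma\eta_*/2,\qquad\beta^2\le\sigma\eta_*^2.\tag{9}$$
Since $c_i\ge nq_i$, it suffices to prove that $F(\hat x)-F_*\le24\mathcal R^2/K^2$.

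The bound $W(u)\le2n$ implies $\sqrt{c_i}\|u^i\|\le\ln(8n^2)$, and one step increases the left side by at most 1. Hence every iterate, including the last one of an aborted run, satisfies $\sqrt{c_i}\|u_k^i\|\le\lambda$. Therefore
$$\langle u_k,x_*\rangle\le\lambda\alpha+\frac\eta2\|u_k\|_{c^2}^2+\frac{\beta^2}{2\eta}.$$
Lemma 3 and (9) now give
$$A_k(F(x_k)-F_*)+\eta\big(W(u_k)-1+D_k\big)\le\frac{\sigma\eta_*}2\Big(1+\frac{\eta_*}\eta\Big).\tag{10}$$
Both terms on the left are nonnegative. In particular, a run with $\eta\ge\eta_*$ never aborts.

In a full step, $\sqrt{A_{k+1}}-\sqrt{A_k}\ge a_k/(2\sqrt{A_{k+1}})=1/(4\sqrt\eta)$. A successful run therefore ends with $A_k\ge K^2/(16\eta)$. If also $\eta\le2\eta_*$, then (10) bounds its error by
$$\frac{8\sigma\eta_*(\eta+\eta_*)}{K^2}\le\frac{24\mathcal R^2}{K^2}.$$

**The search over scales.** Let $(\tilde x,g)$ be the initial pair in Algorithm 2. If $g=0$, then $\tilde x$ is optimal, so assume $g\ne0$. We have $\|x_*\|_{c^{-2}}\le\alpha+\beta\le2\sigma\eta_*$. By (6) with $y=0$,
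$$0\le F(\tilde x)-F_*\le\langle g,\tilde x-x_*\rangle\le-\tfrac12\|g\|_{c^2}^2+2\sigma\eta_*\|g\|_{c^2}.\tag{11}$$
This implies $\eta_0\le\eta_*$. Since only scales below $\eta_*$ can abort, the first successful run has $\eta\le2\eta_*$.

If all runs abort, then $2^J\eta_0<\eta_*$. As $2^J\ge K^3\ge\sigma K^2$, inequality (11) gives
$$F(\tilde x)-F_*\le8\sigma^2\eta_*\eta_0\le8\sigma\mathcal R^22^{-J}\le8\mathcal R^2/K^2.\qquad∎$$

## 4 Special cases

In this section we write $T=nK$, so that BETA makes $\tilde O(T)$ queries.

### 4.1 Special case 1: uniform starting sampling

Taking $q_i=1/n$ and $I=[n]$ in (7) gives the following.

**Corollary 1.** *With the uniform starting sampling,*
$$F(\hat x)-F_*\le96\lambda^2\|r\|_1^2\max\Big\{\frac n{T^2},\frac{n^3}{T^3}\Big\}.$$
*Thus accuracy $\epsilon$ is reached with expected complexity*
$$\tilde O\Big(n+\frac{\sqrt n\,\|r\|_1}{\sqrt\epsilon}+n\Big(\frac{\|r\|_1^2}\epsilon\Big)^{1/3}\Big).$$

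Suppose that $r$ has $s$ equal nonzero entries, and let $\rho=\|r\|_2/\sqrt\epsilon$. By (1), uniform ALPHA has complexity $O(n\rho)$, and ALPHA with the optimal sampling has complexity $O(s\rho)$. For small $\epsilon$, BETA has complexity $\tilde O(\sqrt{ns}\,\rho)$, the geometric mean of the two.

### 4.2 Special case 2: importance sampling

The choice $I=\emptyset$ recovers (1) for any $q$, up to logarithms. To interpret $I=[n]$, put $h_i=r_i/q_i^{3/2}$. Then
$$\Big(\sum_i\frac{r_i^2}{q_i^2}\Big)^{1/2}\ \ge\ \sum_i\frac{r_i}{\sqrt{q_i}}\ \ge\ \|r\|_{2/3}$$
are the $q$-weighted power means of $h$ of orders $2$, $1$ and $2/3$.

For example, take $q_i=\sqrt{L_i}/Z$ with $Z=\sum_i\sqrt{L_i}$, and let $T\ge n^2$. In the original variables, the error of BETA is
$$\tilde O\bigg(\frac Z{T^2}\Big(\sum_iL_i^{1/4}\|x_0^i-x_*^i\|\Big)^2\bigg).$$
Up to logarithms, this is at most the bound $O(Z^2\|x_0-x_*\|^2/T^2)$ of [1, 19]. It can be smaller by a factor $n$ already when the $L_i$ are equal.

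## 5 Removing the cubic term in the smooth case

In BETA, each abrupt change of the weights costs a pass over the blocks. Function values allow large block gradients to be located much faster.

**Theorem 2.** *Let $\psi=0$, let a number $R>0$ with $R\ge\|r\|_1$ be given, and let $K\ge960\,n\ln(2n)$ be an integer. Algorithm 4 below makes $O(K\log^3n\log K)$ queries. With probability at least $4/5$,*
$$f(x_K)-F_*\le\frac{1440\,nR^2\ln(2n)}{K^2}.$$

### 5.1 Sampling by gradient norms

The following is a simple form of $\ell_2$ sampling from linear measurements; compare [14].

**Lemma 4.** *Fix $y$, $\zeta>0$ and $\delta\in(0,1/2)$. Put $g=\nabla f(y)$ and $w=\|g\|^2+n\zeta$. There are a random number $\hat w>0$ and a random probability vector $\hat p$ such that, with probability at least $1-\delta$,*
$$w/2\le\hat w\le2w,\qquad\hat p_i\ge\|g^i\|^2/(2w)\quad\text{for all }i.\tag{12}$$
*With $O(\log^3n\log(n/\delta))$ function values one can compute $\hat w$, draw an index from $\hat p$, and evaluate any one entry of $\hat p$.*

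*Proof.* Place the blocks at the leaves of a balanced binary tree of depth $H=\lceil\log_2n\rceil$. For a node with block set $V$, let $w_V=\sum_{i\in V}(\|g^i\|^2+\zeta)$.

If $\xi$ is a standard Gaussian vector supported on $V$, then $\langle g,\xi\rangle$ is centered normal with variance $\sum_{i\in V}\|g^i\|^2$. By (4), the quotient $(f(y+t\xi)-f(y))/t$ is within $tn\|\xi\|^2/2$ of $\langle g,\xi\rangle$. We choose $t>0$ so that this error is at most $\sqrt\zeta/(100H)$.

Let $\hat w_V$ be $|V|\zeta$ plus the average of $O(H^2\log(n/\delta))$ independent squared quotients. By the chi-squared tail bound and a union bound, with probability at least $1-\delta$ we have $|\hat w_V-w_V|\le w_V/(4H)$ at every node.

Let $\hat w$ be the estimate at the root. Define $\hat p$ by descending from the root, choosing each child with probability proportional to its estimate. On the event above,
$$\hat p_i\ge\Big(1-\frac1{2H}\Big)^H\frac{w_{\{i\}}}w\ge\frac{\|g^i\|^2}{2w}.$$
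Each of the three operations needs only $O(H)$ node estimates, which are computed on demand and stored. ∎

### 5.2 The method and proof of Theorem 2

Let $\Lambda(u)=\ln\big(2\sum_i\cosh\|u^i\|\big)$ and $\pi_i(u)=\cosh\|u^i\|/\sum_j\cosh\|u^j\|$.

> **Algorithm 4**
>
> Set $x=u=0$ and $A=0$. Repeat $K$ times:
>
> 1. Let $a>0$ solve $9nRa^2=A+a$. Set $z=R\nabla\Lambda(u)$ and $y=(Ax+az)/(A+a)$.
> 2. Apply Lemma 4 at $y$ with $\zeta=1/(36n^2a^2)$ and $\delta=1/(10K)$. Set $\gamma=1/\max\{1,3a\sqrt{n\hat w}\}$.
> 3. Draw $i$ with probability $p_i=\frac13\big(\frac1n+\pi_i(u)+\hat p_i\big)$, and query $g^i=\nabla_if(y)$.
> 4. Simultaneously replace $u$ by $u-\gamma aU_ig^i/p_i$, $A$ by $A+\gamma a$, and $x$ by
> $$\big((1-\gamma)Ax+\gamma(A+a)(y-U_ig^i)\big)/(A+\gamma a).$$

*Proof of Theorem 2.* Put $P=A(f(x)-F_*)+R\Lambda(u)-\langle u,x_*\rangle$. Since $\Lambda(u)\ge\max_i\|u^i\|$, we have $P\ge A(f(x)-F_*)\ge0$. Initially $P=R\ln(2n)$.

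Condition on the past and on a pair $(\hat w,\hat p)$ satisfying (12). The arithmetic–geometric mean inequality gives $p_i^2\ge\frac4{9n}\max\{\pi_i,\hat p_i\}$. Hence $\|g^i\|/p_i\le3\sqrt{n\hat w}$, and the step in $u$ has norm at most 1.

For such steps, Lemma 2 and $\ln(1+s)\le s$ give
$$\Lambda(u+h)\le\Lambda(u)+\langle\nabla\Lambda(u),h\rangle+\|h\|_\pi^2.$$
By (3) and convexity, we also have
$$f(y-U_ig^i)\le f(y)-\tfrac12\|g^i\|^2,\qquad(A+a)f(y)\le Af(x)+aF_*+a\langle g,z-x_*\rangle.$$
The expected step in $u$ is $-\gamma ag$, so the inner products cancel as in Lemma 3. Writing $P^+$ for the new potential, we obtain
$$\begin{aligned}\mathbb EP^+-P&\le-\gamma\frac{A+a}2\sum_ip_i\|g^i\|^2+R\gamma^2a^2\sum_i\frac{\pi_i}{p_i}\|g^i\|^2\\&\le-\gamma\frac{A+a}4\sum_ip_i\|g^i\|^2\ \le\ -\frac34\gamma Ra^2\|g\|^2.\end{aligned}$$
If $\gamma<1$, then $\|g\|^2\ge\hat w/2-n\zeta\ge1/(36na^2\gamma^2)$. The expected decrease is then at least $R/(48n)$.

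Let $D$ count the damped steps. For the analysis, freeze the process just before the first step at which (12) fails. Then $P+RD/(48n)$ is a nonnegative supermartingale. By Markov's inequality and a union bound, with probability at least $4/5$ the process is never frozen and this quantity ends at or below $10R\ln(2n)$.

On this event, $D\le480\,n\ln(2n)\le K/2$. Each full step increases $\sqrt A$ by at least $1/(6\sqrt{nR})$, so at the end $A\ge K^2/(144nR)$. Dividing $10R\ln(2n)$ by this value gives the bound. The query count follows from Lemma 4. ∎

## 6 Lower bounds

### 6.1 Complexity results

In this section $\psi=0$. A method is any measurable randomized procedure, and its query points are unrestricted. It is *oblivious* if its sequence of queried blocks does not depend on the oracle's answers. This class includes all fixed samplings, cyclic orders and full-gradient methods.

An instance has *distances at most $r$* if some minimizer satisfies $\|x_*^i\|\le r_i$ for all $i$. We say that a method *incurs error $\epsilon$* if $f(\hat x)-F_*\ge\epsilon$ with probability at least $1/4$.

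**Theorem 3.** *There is an absolute constant $c_0>0$ with the following property. Let $T\ge n$ and $r\in\mathbb R_+^n\setminus\{0\}$. Consider any method that makes at most $T$ queries, on blocks of sufficiently large dimension.*

*(a) It incurs error $c_0n\|r\|_1^2/T^2$ on some instance with distances at most a permutation of $r$.*

*(b) If it is oblivious, it incurs error $c_0n^2\|r\|_2^2/T^2$ on some such instance.*

*(c) It incurs error $c_0\|r\|_{2/3}^2/T^2$ on some instance with distances at most $r$.*

*(d) For every positive probability vector $q$, there is an instance with a nonzero minimizer supported on a single block $i$, on which the method incurs error $c_0\|x_*^i\|^2/(q_iT^2)$.*

Part (d) shows that the weights $q_i^{-1/2}$ in (7) cannot all be improved, whatever $q$ is. To compare Theorem 1 with a fixed budget, stop BETA after five times the bound on its expected cost. It then fails with probability at most $1/5$.

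Following [2], we call a method *zero-respecting* if its query points and output vanish on every block for which no nonzero partial derivative has yet been returned. For $\psi=0$, both ALPHA and BETA are zero-respecting. Algorithm 4 is not.

**Theorem 4.** *Let $n\le T\le n^2/18$ and $R>0$. Every zero-respecting method that makes at most $T$ queries incurs error $n^3R^2/(2916\,T^3)$ on some quadratic instance with scalar blocks and $\|x_*\|_1=R$.*

For $T>n^2/18$ we have $n^3/T^3\le18n/T^2$. Theorems 3(a) and 4 therefore show that Corollary 1 is optimal, up to logarithms, among zero-respecting methods.

### 6.2 The hard instances

Partition $[n]$ into groups $G_j$. Give each block a *depth* $m_i\ge1$. Give each group a *load* $b_j\ge0$ and a *marked block* $i_j\in G_j$. We assume that not all loads are zero, and put $M_j=\sum_{i\in G_j}m_i$.

Block $i$ consists of vectors $x^{i,1},\dots,x^{i,m_i}\in\mathbb R^d$. Draw independent uniform unit vectors $e_{i,l}\in\mathbb R^d$, and write $t_{i,l}=\langle e_{i,l},x^{i,l}\rangle$. Let $\tau=\min_{j:b_j>0}b_j/(4M_j)$. Define the convex function $\phi$ by
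$$\phi(0)=0,\qquad\phi'(s)=\min\{(s-\tau)_+,\ \max_jb_j\}.$$
Set $h=\sum_jh_j$, where
$$h_j(x)=\phi\Big(b_j-\sum_{i\in G_j}t_{i,1}\Big)+\sum_{i\in G_j}\sum_{l<m_i}\phi(t_{i,l}-t_{i,l+1})+\sum_{i\in G_j\setminus\{i_j\}}\phi(t_{i,m_i}).\tag{13}$$
Each block of a group offers a chain that could carry the load. All chains except the marked one are blocked at their far end.

The function $h$ is convex and nonnegative. Each $\nabla_ih$ is 4-Lipschitz in block $i$, since the difference operator of a path has norm at most 2.

Define $x_*$ by $x_*^{i_j,l}=b_je_{i_j,l}$ on marked blocks and by zero elsewhere. Then $h(x_*)=0$ and
$$\|x_*^{i_j}\|=b_j\sqrt{m_{i_j}}.\tag{14}$$

There are $M_j$ terms in (13), and their arguments sum to $b_j-t_{i_j,m_{i_j}}$. By Jensen's inequality,
$$|t_{i_j,m_{i_j}}|\le\tau/2\quad\Longrightarrow\quad h_j(x)\ge M_j\,\phi\Big(\tau+\frac{b_j}{2M_j}\Big)=\frac{b_j^2}{8M_j}.\tag{15}$$

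We next make large queries uninformative. Choose $\Gamma>0$ so that $h(0)\le\Gamma$ and $h$ is $\Gamma$-Lipschitz for all marks and directions. Put $R_0^2=\sum_jb_j^2M_j$ and
$$\varrho(x)=2\Gamma\Big(\sqrt{4\Gamma^2+\|x\|^2}-2\Gamma-R_0\Big).$$
Define $H$ by $H(0)=0$ and $H'(s)=\min\{s_+/(9\Gamma^2),1\}$. The instance is
$$f=\tfrac15\big(h+H(\varrho-h)\big).\tag{16}$$
It has the following properties.

- **Convexity.** The map $(s,s')\mapsto s+H(s'-s)$ is convex and nondecreasing in both arguments, so $f$ is convex.
- **Smoothness.** We have $5\nabla f=(1-H')\nabla h+H'\nabla\varrho$. The gradient of $\varrho$ is 1-Lipschitz, and $\|\nabla\varrho-\nabla h\|\le3\Gamma$. So the block constants of $5f$ are at most $4+(3\Gamma)^2/(9\Gamma^2)=5$, and (3) holds with $L_i=1$.
- **Minimizer.** We have $f\ge h/5\ge0$. Since $\varrho(x_*)\le0$, also $f(x_*)=0$.
- **Large points.** The difference $\varrho-h$ tends to infinity with $\|x\|$, uniformly in the marks and directions. So there is a $B$, independent of them, such that $\|x\|>B$ implies $\varrho-h>9\Gamma^2$ and $f=(\varrho-9\Gamma^2/2)/5\ge\sum_jb_j^2$.

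### 6.3 Reduction to a search problem

A *search strategy* makes at most $T$ successive choices of blocks. Block $i$ is *completed* once it has been chosen $m_i$ times. Each choice may depend only on which completed blocks are marked, and on randomness independent of the marks.

**Lemma 5.** *Let $d$ be sufficiently large, and let the marks be random and independent of the directions. For every method with at most $T$ queries, there is a search strategy on the same probability space with the following property. With probability at least $11/12$, the two choose the same blocks and*
$$f(\hat x)\ge\frac1{40}\sum_{j:\ i_j\text{ not completed}}\frac{b_j^2}{M_j}.\tag{17}$$

*Proof.* We first record a standard fact. Let $e$ be uniform on the unit sphere of $\mathbb R^d$. Suppose that at most $k\le d$ vectors are chosen in turn, each depending on $e$ only through its inner products with the earlier ones. Then the squared norm of the projection of $e$ onto their span has mean at most $k/d$.

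To see this, orthonormalize the vectors as they arrive, and pad the sequence to length $k$. Let $s_l$ be the sum of the first $l$ squared coefficients of $e$. Given these coefficients, the rest of $e$ is uniform on a sphere in the orthogonal complement. The next squared coefficient thus has conditional mean $(1-s_l)/(d-l)$, and $\mathbb Es_l=l/d$ follows by induction.

Now run the method against a simulated oracle. At a given query, call $(i,l)$ *hidden* if block $i$ was queried fewer than $l$ times before it. Treat the output as one further query. The simulated oracle deletes from (13) every term $\phi(t_{i,l}-t_{i,l+1})$ or $\phi(t_{i,l})$ for which $(i,l)$ is hidden. It then answers according to (16).

These answers depend on the marks only through the status of completed blocks. So the simulated run defines a search strategy.

Fix $(i,l)$, and condition on everything except $e_{i,l}$. Before the $l$th query to block $i$, simulated answers depend on $e_{i,l}$ only through the numbers $t_{i,l}$. The fact above therefore applies to the vectors $x^{i,l}$ submitted while $(i,l)$ is hidden. By Markov's inequality and a union bound, outside an event of probability
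$$\frac{4B^2(T+1)\sum_im_i}{d\,\tau^2},$$
every hidden variable satisfies $|t_{i,l}|\le\tau/2$ at every submitted point of norm at most $B$. Take $d\ge T+1$ large enough that this probability is at most $1/12$.

On the good event, the simulated answers are the true ones:

- If $\|x\|\le B$, each deleted term has argument at most $\tau$, so its value and gradient vanish.
- If $\|x\|>B$, both oracles answer according to $(\varrho-9\Gamma^2/2)/5$, because deleting terms only decreases $h$.

Thus the two runs coincide. Inequality (17) follows from (15) if $\|\hat x\|\le B$, and from the choice of $B$ otherwise. ∎

### 6.4 Proof of Theorem 3

In each part we establish the bound for a random instance. Averaging then gives a fixed instance.

**(a)** Assume $r_1\ge\dots\ge r_n$, and put $\bar r=\|r\|_1/n$. For $j\le\lceil n/2\rceil$, form a group of size
$$n_j=\max\{1,\lceil r_j/(4\bar r)\rceil\}.$$
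These sizes sum to at most $\lceil n/2\rceil+n/4\le n$. Any remaining blocks form groups of load zero, which we ignore.

Give all blocks depth $m=\lceil512T/n\rceil$, and set $b_j=r_j/\sqrt m$. Choose the marks independently and uniformly within their groups. By (14), the distances are at most a permutation of $r$.

Assign weight $r_j^2/n_j$ to group $j$. By Cauchy–Schwarz, the total weight $V$ satisfies
$$V\ge(\|r\|_1/2)^2/n=n\bar r^2/4.$$

Let $C_j$ be the number of blocks of $G_j$ that the search strategy completes. Given its history, a mark not yet found is uniform among the uncompleted blocks of its group. So each of the first $\lceil n_j/2\rceil$ completions finds the mark with conditional probability at most $2/n_j$. Also $\mathbb P(C_j>n_j/2)\le2\,\mathbb EC_j/n_j$. Hence $i_j$ is completed with probability at most $4\,\mathbb EC_j/n_j$.

Since $\sum_jC_j\le T/m$, the expected weight of the groups whose marks are completed is at most
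$$\sum_j\frac{4r_j^2}{n_j^2}\,\mathbb EC_j\le64\bar r^2\frac Tm\le\frac{n\bar r^2}8\le\frac V2.$$
By Markov's inequality, with probability at least $1/3$ the other groups have weight at least $V/4$. Lemma 5 then gives, with probability at least $1/3-1/12=1/4$,
$$f(\hat x)\ge\frac V{160m^2}\ge\frac{n\|r\|_1^2}{640\cdot513^2\,T^2}.$$

**(b)** Use singleton groups, depth $m=\lceil2T/n\rceil$, and loads $r_{\pi(i)}/\sqrt m$, where $\pi$ is a uniformly random permutation. Choose one $d$ that works for all $\pi$.

The method completes at most $n/2$ blocks, and their set is independent of $\pi$. Give block $i$ weight $r_{\pi(i)}^2$. The expected completed weight is at most $\|r\|_2^2/2$. As in (a), with probability at least $1/4$ the error is at least $\|r\|_2^2/(160m^2)$, where $m\le3T/n$.

**(c)** Put $\nu_i=r_i^{2/3}/\sum_jr_j^{2/3}$, so that $r_i^2=\nu_i^3\|r\|_{2/3}^2$. Use singleton groups with depths $m_i=\max\{1,\lceil4T\nu_i\rceil\}$ and loads $r_i/\sqrt{m_i}$.

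The completed blocks have $\nu$-mass at most $1/4$. So do the blocks with $\nu_i<1/(4T)$. Every other block has $m_i\le8T\nu_i$, and contributes at least $\nu_i\|r\|_{2/3}^2/(64T^2)$ to the sum in (17). That sum is therefore at least $\|r\|_{2/3}^2/(128T^2)$.

**(d)** Use a single group with load 1 and depths $m_i=\lceil4Tq_i\rceil$, so that $M_1\le5T$. Draw the mark $i$ from $q$.

Until it completes the mark, the search strategy behaves as if every completed block were unmarked. The blocks that it would complete in that case have $q$-mass at most $1/4$. So with probability at least $1/2$, the mark is not completed and $q_i\ge1/(4T)$. In this event $\|x_*^i\|^2=m_i\le8Tq_i$. By Lemma 5, with probability at least $5/12$,
$$f(\hat x)\ge\frac1{200T}\ge\frac{\|x_*^i\|^2}{1600\,q_iT^2}.\qquad∎$$

### 6.5 Proof of Theorem 4

Let $s=\lceil8T/n\rceil$, so that $s\le9T/n\le n/2$. Draw a uniformly random sequence of distinct coordinates $i_1,\dots,i_s$, and put
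$$f(x)=\frac14\Big(\frac Rs-x^{i_1}\Big)^2+\frac14\sum_{l=2}^s\big(x^{i_{l-1}}-x^{i_l}\big)^2.$$
This function satisfies (3) with $L_i=1$, and it vanishes at a point of $\ell_1$ norm $R$. If $x^{i_s}=0$, then Cauchy–Schwarz gives $f(x)\ge R^2/(4s^3)$.

Extend the run beyond its end by querying the coordinates cyclically at the origin. Divide it into stages, where stage $l$ ends at its first query to coordinate $i_l$. By induction, all query points in stage $l$ are supported on $\{i_1,\dots,i_{l-1}\}$. The answers before the end of the stage are determined by these indices.

Given the earlier stages, $i_l$ is therefore uniform on at least $n/2$ coordinates. So stage $l$ lasts more than $n/4$ queries with conditional probability at least $1/2$. The number of such long stages stochastically dominates a $\mathrm{Binomial}(s,1/2)$ variable.

With probability at least $1/2$, the $s$ stages together take more than $ns/8\ge T$ queries. In that case $\hat x^{i_s}=0$, and the error is at least $R^2/(4s^3)\ge n^3R^2/(2916\,T^3)$. Averaging gives a fixed instance. ∎

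## 7 Conclusion

The complexity of accelerated coordinate descent is governed by a power mean of the block distances. Its order is $2$ for a fixed sampling, $1$ for a learned sampling, and $2/3$ when the distances are revealed. BETA attains the learned rate on composite problems after $n$ passes, and a cubic rate before that.

Our upper and lower bounds differ by logarithmic factors, and Theorem 3 uses blocks of large dimension. It remains open whether the logarithms are necessary, and whether the cubic term can be avoided by methods that are not zero-respecting but have no access to function values.
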